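\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\def\Alt{\mathrm{Alt}}
\def\Sym{\mathrm{Sym}}
\def\mf{\mathfrak}
\def\g{\mathfrak{g}}
\def\C{\mathbb{C}}

\title{Dual Pairs in Complex Reductive Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Two reductive subgroups of an algebraic group form a \textit{dual pair}, in the sense of Howe, when each is the centralizer of the other. The analogous pairs in complex reductive Lie algebras were classified by Rubenthaler. For groups, where the members can be disconnected or even finite, classifications have been limited to the classical matrix groups and $PGL(n,\C)$. In this paper, we treat all complex reductive groups. We show that every dual pair is built by a finite recursion from trivial pairs, tensor product pairs, and fourteen exceptional pairs. For connected groups with no factor of type $E$, we refine the recursion to an exact parametrization. We also show that centralizers of reductive subgroups of a connected reductive group have solvable component groups, apart from three exceptions coming from $E_8$.
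\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All groups in this paper are complex linear algebraic groups, and a reductive group is allowed to be disconnected. Our aim is to classify the \textit{reductive dual pairs} in an arbitrary reductive group.

\begin{defn}[Howe \cite{Ho}]
A \textbf{reductive dual pair} in $G$ is a pair $(H_1,H_2)$ of reductive subgroups with $Z_G(H_1)=H_2$ and $Z_G(H_2)=H_1$.
\end{defn}

We omit the word ``reductive'' from this term. Our main result (Theorems \ref{thm:main} and \ref{thm:recursion}) is that every dual pair arises by repeating a single gluing construction, starting from trivial pairs, tensor product pairs, and the fourteen pairs of Table \ref{tab:basic}. This produces a finite list whose maximal members are the dual pairs. For connected groups with no factor $E_6$, $E_7$, or $E_8$, we remove the maximality step and give necessary and sufficient conditions throughout (Sections \ref{sec:cuspidal} and \ref{sec:explicit}). In type $E$ we do not write out the finite list.

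\subsection{Prior work}

Rubenthaler \cite{Ru} classified Lie algebra dual pairs. He lists the pairs lying in no proper regular subalgebra and reduces the others to regular subalgebras, following Dynkin \cite{Dy}. Gaetz \cite{Ga2} turned this into explicit tables for the exceptional Lie algebras. Theorem \ref{thm:main} is a group analog of Rubenthaler's theorem.

Dual pairs in the classical matrix groups are described in \cite{Ho,Sc,Ga1}, and their lifts to pin groups are studied in \cite{GLM}. Our starting point is Gaetz's classification for $PGL(n,\C)$ \cite{Ga3}. From it we take the commutator pairing and the idea of gluing along component groups. From \cite{Ga3,GV} we take the use of pinnings to isolate the disconnected part of a group.

In the exceptional groups, several special kinds of dual pairs are understood. These include centralizers of $\mf{sl}_2$-triples \cite{Al} and of simple subalgebras \cite{Mi}, maximal abelian subgroups (see \cite{Yu}), and finite subgroups with irreducible centralizer \cite{LT}. Our proof relies on the classification of maximal subgroups by Dynkin and Liebeck--Seitz \cite{LS}, and on a theorem of Borovik \cite{Bo,CG}. Twelve of the pairs in Table \ref{tab:basic} can be read from these sources. We have not found the other two, which are pairs of finite solvable subgroups of $E_8$, in the literature.

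\subsection{Further motivation}

The members of dual pairs in $G$ are exactly the centralizers of reductive subgroups. They therefore include the reductive centralizers of nilpotent elements, the centralizers of Langlands parameters with reductive image, and the stabilizers that stratify character varieties. A stated purpose of \cite{Ga3} is to learn how disconnected such groups can be, and for $PGL(n,\C)$ the component groups turn out to be abelian. Corollary \ref{cor:solvable} gives the corresponding statement for every connected reductive group.

\section{Constructing dual pairs}

\subsection{Virtual dual pairs}

We write $M^S$ for fixed points and $\pi_0$ for component groups. The following facts will be used often.

\begin{enumerate}[label=(F\arabic*)]
\item If a reductive group $S$ acts on a reductive group $M$, then $M^S$ is reductive with Lie algebra $\mf m^S$. If $S\subseteq M$, then $N_M(S)$ has Lie algebra $\mf s+\mf m^S$.
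\item A semisimple automorphism of a nonzero semisimple Lie algebra fixes a nonzero vector. Its fixed group in the simply connected group is connected \cite{St}.
\item If a finite $p$-group $S$ acts on a connected reductive group $M$, then $\pi_0(M^S)$ is a $p$-group \cite[Proposition A.4]{JMO}.
\item Let a finite group $S$ act on a diagonalizable group that has an element of prime order $p$. If $S$ is a $p$-group, it fixes such an element. If $S$ has a normal $p$-subgroup with elementary abelian $2$-group quotient, it preserves a subgroup of order $p$.
\item An involution of a simple Lie algebra $\g$ has trace at least $-\operatorname{rank}\g$. So a Klein four-group fixes a subspace of dimension at least $(\dim\g-3\operatorname{rank}\g)/4$.
\end{enumerate}

The \textit{center} of a dual pair is the diagonalizable group
$$H_1\cap H_2=Z(H_1)=Z(H_2)=Z_G(H_1H_2).$$
The pair is \textit{centerless} if this group is trivial.

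Call two commuting reductive subgroups of $G$ a \textit{virtual dual pair} if $\g^{H_1}=\mf h_2$ and $\g^{H_2}=\mf h_1$. Any commuting pair of reductive subgroups is contained in the dual pair $(Z_G(H_2),Z_G(Z_G(H_2)))$, which we call its \textit{closure}. Thus dual pairs are the maximal commuting pairs of reductive subgroups. A virtual dual pair has the same Lie algebras as its closure.

\subsection{The ``basic'' pairs}

Let $\g$ be simple. For a space $V$ with a nondegenerate symmetric or alternating form, let $I(V)$ be the isometry group and $PI(V)=I(V)/\{\pm1\}$. The following commuting pairs in $\Aut(\g)$, in either order, are called \textit{basic}.
\begin{itemize}
\item The trivial pair $(1,\Aut(\g))$.
\item The \textit{tensor pairs}. These are $(PI(B),PI(E))$ in $PI(B\otimes E)$, together with $(PGL(B),PGL(E))$ and $(PGL(B).2,PI(E))$ in $\Aut(\mf{sl}(B\otimes E))$. Here the outer coset of $PGL(B).2$ acts on $PGL(E)$ by the involution that fixes $PI(E)$.
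\item The pairs in Table \ref{tab:basic}.
\end{itemize}
Some tensor pairs with a small factor fail to be dual pairs, which will do no harm.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l}
$F_4$ & $(PGL_2,G_2)$\\ \hline
$E_6$ & $(PGL_3.2,G_2)$\\ \hline
$E_7$ & $(PGL_2,PGL_2)$, $(PGL_2,G_2)$, $(PGL_2,F_4)$, $(PSp_6,G_2)$,\\
 & $(PGL_2,PGL_2\times G_2)$\\ \hline
$E_8$ & $(G_2,F_4)$, $(PGL_2,PGL_3.2)$, $(PGL_2,G_2\wr2)$, $(PGL_2,\Sym_5)$,\\
 & $(\Alt_5,\Sym_6)$, $(5^2{:}3,\;3^4{:}5)$, $(5^2{:}Q_8,\;2^4{:}5)$
\end{tabular}
\medskip
\caption{The exceptional basic pairs in $\Aut(\g)$.}\label{tab:basic}
\end{table}

All fourteen entries are dual pairs. For the ten entries in the first line of their row, $H_1\times H_2$ is a maximal subgroup of $\Aut(\g)$ \cite{LS}. It is then the normalizer of each factor, and the factors have trivial center. The pair $(\Alt_5,\Sym_6)$ comes from Fact \ref{fact:Borovik} below.

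For the last entry of $E_7$, take the pair $(A,F_4)$ in $E_7$ and the pair $(A',G_2)$ in $F_4$. The nilpotent class of $A'$ in $E_7$ is $2A_2$, whose reductive centralizer is connected of type $A_1G_2$ \cite{Al}. So $A'$ and $A\times G_2$ are each other's centralizers. This $G_2$ is conjugate to the one in $(PSp_6,G_2)$, since both lie in a Levi subgroup of type $D_4$. Hence $(A,A')$ is a centerless dual pair in $PSp_6$.

It remains to construct the last two entries. Let $T$ be a maximal torus of $G=E_8$, with Weyl group $W$ and root lattice $\Lambda$. An element of $W$ is \textit{elliptic} if it fixes no nonzero vector. By \cite{Sp}, the elliptic elements $w$ of order $5$ form one class, and $Z_W(w)=\langle w\rangle\times SL_2(5)$, where $SL_2(5)$ acts freely on the nonzero vectors.

Let $p\in\{2,3\}$, let $R$ be a Sylow $p$-subgroup of $SL_2(5)$, and let $c\in Z(R)$ have order $p$. The eigenvalues of $wc$ are primitive $5p$-th roots of unity, so $1-wc$ is an automorphism of $T$. Therefore all lifts of $wc$ are $T$-conjugate, and the centralizer of a lift splits the extension of $\langle w\rangle\times R$ by $T$. We use this to view $\langle w\rangle\times R$ inside $G$.

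\begin{prop}\label{prop:toral}
The pair $(T^w\rtimes R,\;T^R\rtimes\langle w\rangle)$ is a dual pair in $E_8$. It is $(5^2{:}3,3^4{:}5)$ for $p=3$ and $(5^2{:}Q_8,2^4{:}5)$ for $p=2$.
\end{prop}

\begin{proof}
The two groups commute. We have $|T^v|=\det(1-v)$ for elliptic $v$, so $T^w=5^2$, and $T^R=3^4$ if $p=3$. If $p=2$, take $i\in R=Q_8$ of order $4$. Then $T^i=2^4$ is a line over $\mathbb F_2[w]=\mathbb F_{16}$. The $2$-group $R$ acts on it linearly, hence trivially, so $T^R=T^i$.

Let $v$ be $w$, or $c$ with $p=3$, or $i$. A root that is trivial on $T^v$ lies in $(1-v)\Lambda$. Every eigenvalue $\zeta$ of $v$ has $|1-\zeta|>1$, so $(1-v)\Lambda$ contains no root. Thus $T^w$ and $T^R$ have connected centralizer $T$.

By (F3), the centralizer of $T^R\langle w\rangle$ maps to a $p$-subgroup of $Z_W(w)$ containing $R$, that is, onto $R$. Likewise, the centralizer of $T^wR$ maps to a $5$-group that contains $w$ and centralizes $R$. This $5$-group has order at most $25$, so it lies in $Z_W(w)$ and equals $\langle w\rangle$. Finally, the two centralizers meet $T$ in $T^w$ and $T^R$.
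\end{proof}

\subsection{Gluing}\label{subsec:gluing}

Let $N$ be any reductive group, and let $\mf m_i$ $(i\in\mathcal I)$ be the simple ideals of its Lie algebra. We make two choices.

\begin{enumerate}
\item For each $i$, choose a dual pair $(P_i,Q_i)$ in $\Aut(\mf m_i)$, and pinnings of the subalgebras $\mf x_i=[\mf p_i,\mf p_i]$ and $\mf y_i=[\mf q_i,\mf q_i]$ of $\mf m_i$. Let $F$ be the group of those $n\in N$ that carry the data at $i$ to the data at $n(i)$ for all $i$. By (F1), $F^\circ$ is a torus centralizing every $\mf x_i$ and $\mf y_i$.
\item Choose a virtual dual pair $(F_1,F_2)$ in $F$ such that, for each $i$, the stabilizers of $i$ in $F_1$ and $F_2$ act on $\mf m_i$ through $P_i$ and $Q_i$, respectively.
\end{enumerate}

Let $X$ and $Y$ be the connected subgroups with Lie algebras $(\bigoplus\mf x_i)^{F_2}$ and $(\bigoplus\mf y_i)^{F_1}$. These algebras are sums of diagonal copies of the $\mf x_i$ and $\mf y_i$, so they are semisimple. The reductive groups
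$$H_1=XF_1\qquad\text{and}\qquad H_2=YF_2$$
commute. We call $(H_1,H_2)$ a \textit{glued pair} in $N$.

There are only finitely many choices in (2), up to conjugacy. Indeed, $F_1\cap F^\circ$ has finite index in $(F^\circ)^{F_2}$, which depends only on the image of $F_2$ in $\pi_0(F)$. So $\pi_0(F_1)$, and likewise $\pi_0(F_2)$, has bounded order. The extension class of $F_j$ is killed by $|\pi_0(F_j)|$, so $F_j=F_j^\circ\Sigma_j$ with $\Sigma_j$ finite of bounded order. There are finitely many classes of such groups $\Sigma=\Sigma_1\Sigma_2$, because $H^1(\Sigma,F^\circ)$ is finite. In this way, (2) amounts to two commuting subgroups of $\pi_0(F)$ and a finite amount of cocycle data.

\section{Preliminaries for showing that no dual pair is missing}

In this section and the next, $\g$ is simple, $G$ is its adjoint group, $(P,Q)$ is a dual pair, and $H=PQ$. A subgroup is \textit{stable} if $H$ normalizes it. We begin with the two results that we quote.

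\begin{fact}[{\cite[Theorem 1, Corollary 2, Section 10]{LS}}]\label{fact:LS}
Let $\g$ be exceptional.

(i) A maximal subgroup of $G$ of maximal rank is parabolic, or its identity component is a torus or has one of the following types:
\begin{center}
\begin{tabular}{ll}
$G_2$: $A_1\tilde A_1,\,A_2$; & $E_7$: $A_1D_6,\,A_7,\,E_6T_1,\,A_2A_5,\,A_1^3D_4,\,A_1^7$;\\
$F_4$: $B_4,\,A_1C_3,\,A_2\tilde A_2,\,D_4$; & $E_8$: $D_8,\,A_1E_7,\,A_8,\,A_2E_6,\,A_4^2,\,A_2^4,\,D_4^2,\,A_1^8$;\\
$E_6$: $A_1A_5,\,A_2^3,\,D_4T_2$. &
\end{tabular}
\end{center}
The component groups are $GL_3(2)$ for $A_1^7$ and $2^3{:}GL_3(2)$ for $A_1^8$. They have order at most $48$ for the other listed types.

(ii) Let $X\ne1$ be maximal among the proper connected subgroups of $G$ normalized by $N_{\Aut(\g)}(X)$, and suppose that $X$ is not of maximal rank. Then $N_G(X)$ is $(2^2\times PSO_8).\Sym_3\subset E_7$ or $PGL_2\times\Sym_5\subset E_8$, or else $Z_G(X)=1$ and $X$ has one of the following types:
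\begin{center}
\begin{tabular}{ll}
$G_2$: $A_1$; \quad $F_4$: $A_1,\,A_1G_2$; & $E_7$: $A_1,\,A_2,\,A_1A_1,\,A_1G_2,\,A_1F_4,\,G_2C_3$;\\
$E_6$: $A_2,\,G_2,\,C_4,\,F_4,\,A_2G_2$; & $E_8$: $A_1,\,B_2,\,A_1A_2,\,A_1G_2G_2,\,G_2F_4$.
\end{tabular}
\end{center}
When $X$ is not simple, $N_{\Aut(\g)}(X)$ is the corresponding product in Table \ref{tab:basic}.
\end{fact}

\begin{fact}[\cite{Bo,CG}]\label{fact:Borovik}
Suppose that a finite subgroup of $E_8$ lies in no proper subgroup of positive dimension, and that its socle is a product of at least two nonabelian simple groups. Then the socle is conjugate to one particular subgroup $\Alt_5\times\Alt_6$. The centralizers in $E_8$ of its factors $\Alt_5$ and $\Alt_6$ are $\Sym_6$ and $\Alt_5$.
\end{fact}

\begin{lemma}\label{lem:primes}
Let $\g$ be exceptional or of type $D_4$, and let $(P,Q)$ be a dual pair in $\Aut(\g)$. Then every prime dividing $|\pi_0(P)|$ is $2$ or $3$, or is $5$ with $\g$ of type $E_8$.
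\end{lemma}

\begin{proof}
Let $x\in P$ be a $p$-element for some other prime $p$. Then $x\in G$. Since $p$ is good and prime to $|\pi_1(G)|$, the centralizer $L=Z_G(x)$ is a Levi subgroup, and $Z(L)$ is a torus. As $Q\cap G\subseteq L$, the group $Q$ acts on $Z(L)$ through a group of order dividing $6$. So $\pi_0(Z(L)^Q)$ is killed by $6$, and $x\in(Z(L)^Q)^\circ\subseteq P^\circ$.
\end{proof}

\begin{lemma}\label{lem:index-two}
Let $N'$ have index at most $2$ in a reductive group $N$, and let $(P,Q)$ be a centerless dual pair in $N$. Put $P_0=P\cap N'$ and $Q_0=Q\cap N'$, and let $(P',Q')$ be the closure of $(P_0,Q_0)$ in $N'$. Then $P'$ and $Q'$ are stable, $P_0=(P')^Q$, and $Q_0=(Q')^P$. The center of $(P',Q')$ is finite of odd order. If it is nontrivial, it has a stable subgroup of prime order.
\end{lemma}

\begin{proof}
The first assertions are immediate. The group $H$ acts on $P'\cap Q'$ through the elementary abelian $2$-group $H/P_0Q_0$, and it fixes no nontrivial element. Now apply (F4).
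\end{proof}

\begin{cor}\label{cor:G2}
A centerless dual pair of $G_2$ that lies in $SL_3.2$ is $(\Sym_3,SO_3)$, up to order and conjugacy.
\end{cor}

\begin{proof}
A dual pair in $SL_3$ with finite center has $Z(SL_3)$ as a member. By Lemma \ref{lem:index-two}, one of $P,Q$ therefore meets $SL_3$ inside $Z(SL_3)$. Being nontrivial with trivial center, it equals $Z(SL_3)\langle\sigma\rangle$ for an outer involution $\sigma$. The other member is $SL_3^\sigma=SO_3$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $\g$ be exceptional or of type $D_4$, and let $(P,Q)$ be a nontrivial centerless dual pair in $\Aut(\g)$. Every stable connected subgroup of $G$ is reductive. There is one different from $1$ and $G$, unless the pair is $(\Alt_5,\Sym_6)$ up to order.
\end{lemma}

\begin{proof}
A stable nonreductive subgroup gives a stable proper parabolic subgroup, by the Borel--Tits theorem. The reductive group $H$ then normalizes a Levi factor and fixes the sum of the coroots of the unipotent radical. This is impossible for a centerless pair.

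Now suppose that $1$ and $G$ are the only stable connected subgroups. Since $H^\circ=P^\circ\times Q^\circ\neq G$, the group $H$ is finite. Every nontrivial normal subgroup of $H$ has finite centralizer. By (F2), neither $P$ nor $Q$ has a normal subgroup of prime order.

Suppose that $P$ has a minimal normal subgroup $S$ that is an elementary abelian $p$-group. By (F3), $Q\cap G$ is a $p$-group. If $Q\cap G=1$, or $[Q:Q\cap G]\le2$, or $p=3$, then $Q$ has a normal subgroup of prime order (use (F4) in the last two cases). So $\g$ has type $D_4$, $p=2$, and $Q$ contains an outer automorphism $y$ of order $3$. The group $S$ is inner, since otherwise $|S|=2$. It thus lies in $G^y$, which is $G_2$ or $PGL_3$, and so $|S|\le8$. As $P$ acts irreducibly on $S$ and $7\nmid|P|$, we get $|S|=4$. This contradicts (F5).

By symmetry, $H$ has no nontrivial abelian normal subgroup. By Lemma \ref{lem:primes} and Burnside's theorem, $G=E_8$. Fact \ref{fact:Borovik} shows that the socles of $P$ and $Q$ are $\Alt_5$ and $\Alt_6$, say. Then $P\subseteq Z_G(\Alt_6)=\Alt_5$, and $Q=\Sym_6$.
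\end{proof}

\section{Showing that a dual pair is basic or lies in a smaller group}

\begin{thm}\label{thm:main}
Let $\g$ be simple. Every dual pair in $\Aut(\g)$ is conjugate to a basic pair or is contained in one of the following subgroups of $\Aut(\g)$:
\begin{enumerate}[label=(\alph*)]
\item the centralizer of an element of prime order;
\item in type $A_{n-1}$, the normalizer of a subgroup of odd prime order dividing $n$;
\item in type $D_4$, the normalizer of a subgroup of order $3$ or of a maximal torus;
\item the normalizer of one of the subsystem subgroups
\begin{gather*}
A_2\subset G_2;\qquad A_2\tilde A_2,\ D_4\subset F_4;\qquad A_2^3,\ D_4T_2\subset E_6;\\
A_2A_5,\ A_1^3D_4\subset E_7;\qquad A_8,\ A_2E_6,\ A_4^2,\ A_2^4,\ D_4^2\subset E_8;
\end{gather*}
\item $(2^2\times PSO_8).\Sym_3\subset E_7$.
\end{enumerate}
\end{thm}

These subgroups fall into finitely many classes and have smaller dimension than $\g$. Their component groups are solvable, by (F3), Fact \ref{fact:LS}, and the solvability of $W(F_4)$.

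A pair with nontrivial center falls under (a). \textbf{For the rest of this section, $(P,Q)$ is nontrivial and centerless.} In particular, there is no stable subgroup of order $2$.

\subsection{Type $A$}

Apply Lemma \ref{lem:index-two} with $N'=G=PGL_n$. By the classification in \cite{Ga3}, recalled in Subsection \ref{subsec:classical}, a finite center of $(P',Q')$ involves only primes dividing $n$. If the center is nontrivial, we are therefore in case (b). If it is trivial, the same classification gives $(P',Q')=(PGL(B),PGL(E))$.

If $P$ and $Q$ are inner, they equal $P'$ and $Q'$. If only $P$ has outer elements, then $P_0=PGL(B)$, and an outer element of $P$ acts on $PGL(E)$ by $x\mapsto s\,{}^tx^{-1}s^{-1}$. The square of this map is trivial, so $s$ is symmetric or alternating and $Q=PI(E)$. Both cases give tensor pairs.

Suppose that both members have outer elements, and let $\theta$ be the inverse transpose. View $H$ inside $(PGL(B)\rtimes\langle\theta\rangle)\times(PGL(E)\rtimes\langle\theta\rangle)$. The first projection of $Q$ is a group $\{1,b\theta\}$, and the second projection of $P$ is a group $\{1,e\theta\}$. Then $(b\otimes e)\theta$ centralizes $H$, a contradiction.

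\subsection{Types $B$, $C$, and $D$ without triality}

Here $H\subseteq PI(V)$, after conjugation in type $D_4$. Let $\tilde P,\tilde Q\subseteq I(V)$ be the preimages, and put $K=Z_{I(V)}(\tilde Q)$. Then $\tilde P/K$ is a finite $2$-group, and $K$ is a product of orthogonal, symplectic, and general linear groups.

The group $H$ acts on $Z(K)/\{\pm1\}$ through $\tilde P/K$, so this quotient has no involution by (F4). Hence $K$ has a single factor, and that factor is not a general linear group. In other words, $V=B\otimes E$ with $K=I(B)$ and $\tilde Q\subseteq I(E)$. Since $\tilde P$ normalizes $\End(B)$, we get $P=PI(B)\times P_1$ with $P_1\simeq\tilde P/K$. As $P$ has trivial center, $P_1=1$. Thus $(P,Q)=(PI(B),PI(E))$.

\subsection{Type $D_4$ with triality}

By Lemma \ref{lem:connected}, we can choose a maximal stable proper connected subgroup $X\neq1$. Maximality gives $Z_G(X)^\circ\subseteq X$.

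If $Z(X)\ne1$, then $X=Z_G(Z(X))^\circ$ has maximal rank. The classes of proper subsystems fixed by triality are $\varnothing$, $A_1$, $A_1^3$, $A_1^4$, and $A_2$. Each of the middle three lies in a unique $A_1^4$, whose center would be stable of order $2$. In type $A_2$, the center of $[X,X]=SL_3$ is stable. So we are in case (c).

If $Z(X)=1$, then $X$ is semisimple of rank at most $3$ with finite centralizer. So $\C^8$ is a sum of distinct irreducible orthogonal $\mf x$-modules $V_i$. If some proper nonzero partial sum has even dimension, then $Z_G(X)\ne1$, and $X=Z_G(Z_G(X))^\circ$ is the image of $\prod SO(V_i)$. As $Z(X)=1$, there are then at least four summands, all of odd dimension, and at most one has dimension $1$. This is impossible.

Hence $Z_G(X)=1$, and the dimensions are $8$, $7+1$, or $5+3$. This rules out $\mf x=\mf{sl}_2^3$, so $X$ has no outer automorphism of order $3$. A $3$-element of $H$ inducing triality therefore acts on $X$ by an inner automorphism. It follows that $Z_{\Aut(\g)}(X)$ is a subgroup of $\Sym_3$ of order divisible by $3$, and we are again in case (c).

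\subsection{Exceptional types: stable subsystem subgroups}\label{subsec:large}

Call a proper connected reductive subgroup \textit{large} if it has maximal rank and is not a torus. Suppose that there is a stable large subgroup, and choose a maximal one, $X$. Let $Y$ be a maximal subgroup of $G$ containing $N_G(X)$. Let $X'$ be $Y^\circ$ or, if $Y$ is parabolic, its Levi factor containing $X$.

Then $N_G(X)$ normalizes $X'$. In type $E_6$, an automorphism inverting a maximal torus of $X$ is outer and normalizes both $X$ and $X'$. So $X'$ is stable in every type, and $X=X'$. Thus $X$ is a maximal Levi subgroup or appears in Fact \ref{fact:LS}(i).

Unless $X$ is listed in (d) or has type $A_1^7$ or $A_1^8$, its center has a unique involution, which is impossible. In the last two cases, the image of $H$ in $N_G(X)/X$ has order prime to $7$ by Lemma \ref{lem:primes}. Modulo a normal $2$-subgroup, it therefore embeds in $\Sym_3$. So the elementary abelian $2$-group $Z(X)$ has a stable subgroup of order $4$. By (F5), its connected centralizer is bigger than $X$, a contradiction. Hence we are in case (d).

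\subsection{Exceptional types: stable maximal tori}

Suppose next that there is no stable large subgroup, but that there is a stable maximal torus $T$. Then $\g$ has type $E$, since otherwise the long roots give a large subgroup. Every nontrivial stable subgroup of $T$ has connected centralizer $T$. There is no stable subgroup of order $3$ or $5$, since a regular element has order at least the Coxeter number.

Let $\Gamma_P$, $\Gamma_Q$, and $\Gamma$ be the images of $P$, $Q$, and $H$ in the automorphism group of the root system. Then
$$P\cap T=T^{\Gamma_Q}\qquad\text{and}\qquad Q\cap T=T^{\Gamma_P}.$$
A nontrivial element of the Weyl group $W$ fixes no regular vector. Consequently,
\begin{equation}\label{eq:elliptic}
\text{a nontrivial normal subgroup of $\Gamma$ inside $W$ fixes no nonzero vector of $\mf t$.}
\end{equation}

If $\Gamma_P\cap W=1$, then $P\cap T$ has index at most $2$ in $P$. By (F4), it is then nontrivial and finite of odd order, and it has a stable subgroup of prime order. This contradicts Lemma \ref{lem:primes}. So $\Gamma_P\cap W\neq1$, and likewise $\Gamma_Q\cap W\ne1$. By \eqref{eq:elliptic}, $P$ and $Q$ are finite. By Lemma \ref{lem:primes}, neither has a normal subgroup of prime order.

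Suppose that $P\cap T=Q\cap T=1$, and let $U\otimes U'$ be an irreducible submodule of $\mf t$ for $P\times Q$. The minimal normal subgroups of $P$ and $Q$ are inner, so $U$ and $U'$ are faithful by \eqref{eq:elliptic}. Every nontrivial finite subgroup of $GL_2$ has a normal subgroup of prime order. Hence $\dim\mf t\ge9$, which is false.

We may therefore assume that $Q\cap T$ has an element of prime order $p$. Applying (F3) to its $p$-torsion shows that $\Gamma_P\cap W$ is a $p$-group. By (F4), $P\cap G$ is not a $p$-group. So $P\cap T$ has an element of prime order $q\ne p$, and $\Gamma_Q\cap W$ is a $q$-group. By (F4) and \eqref{eq:elliptic}, $W$ contains elliptic elements of orders $p$ and $q$. Elliptic elements of prime order have order $3$ in $W(E_6)$ and order $2$ in $W(E_7)$. Thus $G=E_8$, and we may assume that $p<q\le5$.

By \eqref{eq:elliptic}, each of $\Gamma_P,\Gamma_Q$ acts faithfully on each of its irreducible constituents in $\mathbb Q\otimes\Lambda$. For an odd prime $\ell$, a faithful irreducible rational representation of an $\ell$-group of order greater than $\ell$ has degree divisible by $\ell$. Since $q\nmid8$, we get $|\Gamma_Q|=q$. If $q=3$, then $Q\cap T$ has a stable Klein four-subgroup, whose centralizer is large by (F5). So $q=5$ and $\Gamma_Q=\langle w\rangle$ with $w$ elliptic.

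Now $\Gamma_P$ is a $p$-subgroup of $SL_2(5)$ acting irreducibly on $T^w=5^2$. A cyclic group of order $2$ or $4$ has an eigenvector over $\mathbb F_5$, so $\Gamma_P$ is a Sylow subgroup $R$. Choose a lift of $wc$ in $H$. Since $1-wc$ is bijective on $P\cap T$ and on $Q\cap T$, the centralizers of this lift in $P$ and $Q$ map onto $R$ and $\langle w\rangle$. Therefore $(P,Q)$ is one of the pairs of Proposition \ref{prop:toral}.

\subsection{Exceptional types: the remaining case}

We may now assume that no proper connected subgroup of maximal rank is stable. Then no nontrivial subgroup of a torus is stable. We argue by induction on $\dim\g$. By Lemma \ref{lem:connected}, we may assume that there is a maximal stable proper connected subgroup $X\ne1$, and Fact \ref{fact:LS}(ii) applies to it. Its first alternative is case (e).

If $Z_G(X)=1$, then the stable group $Z_{\Aut(\g)}(X)$ has order at most $2$, so it is trivial. This excludes $C_4,F_4\subset E_6$. In all the other cases, $N_{\Aut(\g)}(X)$ is a direct product of one or two of the groups
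$$PGL_2,\quad PGL_3,\quad PGL_3.2,\quad SO_5,\quad G_2,\quad \Sym_5,\quad PSp_6,\quad F_4,\quad G_2\wr2.$$
So $(P,Q)$ is a product of centerless dual pairs in these factors, and none of them normalizes a nontrivial subgroup of a torus.

Such a pair is trivial in the first five groups by the cases already treated, and in $\Sym_5$ by inspection. In $PSp_6$ it can also be $(PSp_2,PO_3)$, and in $F_4$ it can also be $(PGL_2,G_2)$. For $G_2\wr2$, Lemma \ref{lem:index-two} gives a stable centerless dual pair $(P',Q')$ in $G_2\times G_2$. By induction and Corollary \ref{cor:G2}, each of its two components is trivial or $(\Sym_3,SO_3)$. The latter would give a stable $3$-subgroup of a torus. So $P'$ and $Q'$ are products of factors, and the pair in $G_2\wr2$ is trivial or consists of the two factors $G_2$.

If the pairs in all the factors are trivial, then $(P,Q)$ is in Table \ref{tab:basic}. Otherwise one of $P,Q$ is a simple factor of $A\times A'\times G_2\subset E_7$ or of $PGL_2\times G_2\times G_2\subset E_8$. Each such factor is conjugate to a member of a pair in Table \ref{tab:basic}, and one member determines a dual pair. This completes the proof of Theorem \ref{thm:main}. \qed

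\section{Classifying dual pairs in an arbitrary reductive group}

\begin{thm}\label{thm:recursion}
\hspace{1cm}
\begin{enumerate}[label=(\roman*)]
\item Every virtual dual pair in a reductive group $N$ is a glued pair. The dual pairs in $N$ are exactly the maximal glued pairs.
\item For simple $\g$, consider the conjugates of the basic pairs and of the glued pairs in the subgroups (a)--(e). The dual pairs in $\Aut(\g)$ are exactly the maximal members of this collection.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(H_1,H_2)$ be a virtual dual pair in $N$. Let $P_i',Q_i'\subseteq\Aut(\mf m_i)$ be the images of the stabilizers of $i$ in $H_1$ and $H_2$. The algebra $\mf h_1=\mf n^{H_2}$ is the sum of a central part and one diagonal copy of $\mf m_i^{Q_i'}$ for each $H_2$-orbit in $\mathcal I$. It follows, with the symmetric statement, that $(P_i',Q_i')$ is a virtual dual pair. Let $(P_i,Q_i)$ be its closure. This family is $H_1H_2$-equivariant, and
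$$[\mf h_1,\mf h_1]=\Big(\bigoplus\mf x_i\Big)^{H_2},\qquad[\mf h_2,\mf h_2]=\Big(\bigoplus\mf y_i\Big)^{H_1}.$$

Choose pinnings of $X=[H_1^\circ,H_1^\circ]$ and $Y=[H_2^\circ,H_2^\circ]$. They project to pinnings of the $\mf x_i$ and $\mf y_i$, and these define $F$. Put $F_j=H_j\cap F$. All of $H_1$ preserves the family of pinnings of the $\mf y_i$, and $X$ is transitive on its own pinnings. Hence $H_1=XF_1$, and likewise $H_2=YF_2$.

Since $Y$ centralizes the $\mf x_i$ and $F^\circ$, we may replace $H_2$ by $F_2$ in the first displayed formula, and we have $\mf f^{F_2}=\mf f\cap\mf h_1=\mf f_1$. The symmetric statements also hold, so the pair is glued.

The remaining assertions follow from this and Theorem \ref{thm:main}, because dual pairs are the maximal commuting pairs of reductive subgroups.
\end{proof}

The gluing in (ii) uses only simple Lie algebras of smaller dimension. The recursion therefore terminates, and it involves finitely many classes at each stage.

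\begin{cor}\label{cor:solvable}
Let $S$ be a reductive subgroup of a connected reductive group $G$. Then $\pi_0(Z_G(S))$ is the direct product of a solvable group and copies of $\Alt_5$, $\Sym_5$, and $\Sym_6$, with at most one copy for each factor $E_8$ of $G$. In $E_8$, the only centralizers with nonsolvable component group are the three finite groups with these names in Table \ref{tab:basic}.
\end{cor}

\begin{proof}
Consider a glued pair for which $\pi_0(N)$ and all the $\pi_0(P_i)$ are solvable. The stabilizer of the pinning in $P_i$ is an extension of $\pi_0(P_i)$ by $Z(P_i^\circ)$. The group $F_1\cap N^\circ$ maps to the product of these stabilizers with central kernel. So $F_1$ is solvable, and hence so is $\pi_0(H_1)$.

The subgroups (a)--(e) have solvable component groups and no factor $E_8$. By induction, a member of a dual pair in $\Aut(\g)$ has solvable component group unless it is one of the three finite groups named. Finally, the factors $E_8$ of $G$ are direct factors, and Theorem \ref{thm:recursion}(i) applies to their complement.
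\end{proof}

\begin{remark}
The solvability of $F_1$ gives a way to test maximality one pair at a time. The centralizer of $XF_1$ is reached from the centralizer of $X$ by taking fixed points of one semisimple automorphism at a time. Centralizers of simple subgroups of the exceptional groups are tabulated in \cite{Al,Mi}.
\end{remark}

\section{Reducing connected groups to ``cuspidal'' pairs}\label{sec:cuspidal}

For connected groups there is a sharper recursion, which involves only connected subgroups and finite abelian groups. It requires a slightly larger class of pairs.

\begin{defn}
Reductive subgroups $H_1,H_2$ of a connected reductive group $G$ form a \textbf{balanced pair} if
$$[H_1,H_2]\subseteq Z(G),\qquad Z_G(H_1)\subseteq H_2,\qquad Z_G(H_2)\subseteq H_1.$$
If $G$ is simple and simply connected, a balanced pair is \textbf{cuspidal} when $Z_G(H_1H_2)=Z(G)$.
\end{defn}

The dual pairs are the balanced pairs with $[H_1,H_2]=1$.

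Let $G_1,\dots,G_r$ be the simply connected covers of the simple factors of $G$, and let $C$ be the kernel of $\prod G_i\to G$. For a balanced pair $(P_i,Q_i)$ in $G_i$, put
$$\Gamma_i=P_i/Z_{G_i}(Q_i),\qquad\Delta_i=Q_i/Z_{G_i}(P_i).$$
The commutator is a nondegenerate pairing $\Gamma_i\times\Delta_i\to Z(G_i)$, so these are finite abelian groups. This is the general form of the duality in \cite{Ga3}. Let $\Gamma_i^+\supseteq\Gamma_i$ be the finite group of all homomorphisms $Q_i\to Z(G_i)$ of the form $[x,\cdot\,]$ with $x\in G_i$. Define $\Delta_i^+\supseteq\Delta_i$ symmetrically.

\begin{thm}\label{thm:abelian-gluing}
Taking preimages in $\prod G_i$ identifies the balanced pairs of $G$ with the pairs $(P,Q)$ obtained as follows. Choose a balanced pair $(P_i,Q_i)$ in each $G_i$. Choose subgroups $\Gamma\subseteq\prod\Gamma_i$ and $\Delta\subseteq\prod\Delta_i$ that project onto every factor, and let $P\subseteq\prod P_i$ and $Q\subseteq\prod Q_i$ be their preimages. Require that
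$$\Big\{\gamma\in\prod\Gamma_i^+:\gamma(Q)\subseteq C\Big\}\subseteq\Gamma,\qquad\Big\{\delta\in\prod\Delta_i^+:\delta(P)\subseteq C\Big\}\subseteq\Delta.$$
The pair in $G$ is a dual pair exactly when both inclusions are equalities.
\end{thm}

\begin{proof}
Members of a balanced pair contain $Z(G)$, so they are determined by their preimages $P$ and $Q$. Let $P_i,Q_i$ be the projections. The group $\prod Z_{G_i}(Q_i)$ centralizes $Q$, so it lies in $P$, and symmetrically for $Q$. Thus each $(P_i,Q_i)$ is balanced, and $P,Q$ come from subgroups $\Gamma,\Delta$ as stated.

For any such $P$ and $Q$, an element $x\in\prod G_i$ centralizes the image of $Q$ in $G$ exactly when $[x,Q]\subseteq C$. So the two displayed sets describe the two centralizers in $G$, and all the assertions follow.
\end{proof}

\begin{thm}\label{thm:cuspidal}
Let $G$ be simple and simply connected, and let $M$ run over the maximal proper connected reductive subgroups of maximal rank. The noncuspidal balanced pairs in $G$ are exactly the balanced pairs in the groups $M$ that satisfy $[H_1,H_2]\subseteq Z(G)$.
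\end{thm}

\begin{proof}
For a balanced pair, $Z_G(H_1H_2)$ lies in $H_1\cap H_2$, so it is diagonalizable. If it contains a noncentral element $z$, then $Z_G(z)$ is connected by (F2). Hence $H_1H_2$ lies in some $M$, and $Z(M)\subseteq H_1\cap H_2$.

On the other hand, $Z(M)$ contains an element outside $Z(G)$ \cite{BdS}. By (F2) and maximality, the centralizer of this element is $M$. So a subgroup of $M$ containing $Z(M)$ has the same centralizer in $M$ as in $G$. This proves both directions.
\end{proof}

The groups $M$ are read from the extended Dynkin diagram \cite{BdS}. If $G$ is not of type $E$, they have no factor of type $E$.

\section{Understanding the cuspidal pairs explicitly outside type $E$}\label{sec:explicit}

\subsection{The classical groups}\label{subsec:classical}

We first recall the main theorem of \cite{Ga3}. Take finite abelian groups $\mathcal K,\mathcal J,\mathcal L$ and vector spaces $B,E$, and put
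$$U=(B\otimes\C[\mathcal K])\otimes(E\otimes\C[\mathcal J])\otimes\C[\mathcal L].$$
Each finite group acts on its group algebra by translations, and its characters act by multiplication. The \textit{single-orbit pair} in $GL(U)$ is
$$S_1=\langle GL(B)^{\mathcal K}\rtimes\mathcal K,\ \widehat{\mathcal J},\ \mathcal L,\ \widehat{\mathcal L}\rangle,\qquad S_2=\langle GL(E)^{\mathcal J}\rtimes\mathcal J,\ \widehat{\mathcal K},\ \mathcal L,\ \widehat{\mathcal L}\rangle.$$
A \textit{multi-orbit pair} is a fiber product of one or more single-orbit pairs over a common component group and its dual, acting on the direct sum of their spaces. The dual pairs of projective linear groups are exactly the images of the multi-orbit pairs. The single-orbit pairs are those for which $S_1S_2$ is irreducible, and their images have center $\widehat{\mathcal K}\times\widehat{\mathcal J}\times\mathcal L\times\widehat{\mathcal L}$. With more than one orbit, the center contains a nontrivial torus.

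\begin{lemma}\label{lem:span}
Let $H_1,H_2\subseteq GL(U)$ be reductive and commute up to scalars. Suppose that the commutant of each is spanned by elements of the other. Then $S_1=H_1Z_{GL(U)}(H_2)$ and $S_2=H_2Z_{GL(U)}(H_1)$ form a multi-orbit pair.
\end{lemma}

\begin{proof}
The two commutants commute, so $S_1$ and $S_2$ commute up to scalars. The commutator is a perfect pairing of the finite groups $H_1/Z_{H_1}(H_2)$ and $H_2/Z_{H_2}(H_1)$. If $x$ commutes with $S_2$ up to scalars, then $[x,\cdot\,]$ is a character of finite order, so it is trivial on the connected group $Z_{GL(U)}(H_1)$. It thus agrees on $H_2$ with $[h,\cdot\,]$ for some $h\in H_1$, and $x\in S_1$. By symmetry, the images form a dual pair in $PGL(U)$.
\end{proof}

Suppose that $\mathcal K,\mathcal J,\mathcal L$ are elementary abelian $2$-groups. A form on $U$ is \textit{standard} if its Gram matrix is $b\otimes e\otimes\pi$. Here $b$ and $e$ are nondegenerate symmetric or alternating matrices on $B$ and $E$, and $\pi$ is the product of a character and a translation of $\mathcal K\times\mathcal J\times\mathcal L$.

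\begin{lemma}\label{lem:forms}
Let $K_1,K_2\subseteq I(U)$ be reductive, with $K_1K_2$ irreducible. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $K_1$ and $K_2$ commute up to sign, and each contains the centralizer of the other in $I(U)$;
\item in a suitable basis, the form is standard and $K_j=S_j\cap I(U)$ for the corresponding single-orbit pair.
\end{enumerate}
\end{lemma}

\begin{proof}
A semisimple algebra closed under adjoints is spanned by its isometries. For a standard form, $S_j^\circ$ is the unit group of such an algebra, and translations and characters are similitudes. So $S_j\cap I(U)$ has the same span as $S_j$, and (ii) implies (i).

Assume (i). Lemma \ref{lem:span} gives a single-orbit pair with $K_j=S_j\cap I(U)$. Its component groups are elementary abelian $2$-groups, and each component contains an isometry. Hence $GL(B)^{\mathcal K}\rtimes\mathcal K$ is closed under adjoints, and so is its span $\End(B\otimes\C[\mathcal K])$. The same holds for the second tensor factor of $U$. The form is therefore a product of three symmetric or alternating forms.

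Write $B\otimes\C[\mathcal K]=\bigoplus B_k$. The adjoint permutes the projections onto the $B_k$ compatibly with translations, so the form pairs $B_k$ with $B_{k+k_0}$ for a fixed $k_0$. If $k_0=0$, choose bases of the $B_k$ with the same Gram matrix. Otherwise choose a character $\chi$ with $\chi(k_0)=-1$, and choose dual bases of $B_k$ and $B_{k+k_0}$ whenever $\chi(k)=1$. Treat the second factor in the same way. These changes of basis lie in $S_1^\circ S_2^\circ$, so they preserve the pair.

Finally, $\mathcal L$ and $\widehat{\mathcal L}$ commute with $K_1K_2$ up to sign, so they act by similitudes by Schur's lemma. The Gram matrix on $\C[\mathcal L]$ thus commutes with them up to scalars. It is therefore a multiple of a character times a translation.
\end{proof}

For a reductive subgroup $H\subseteq SO(V)$, let $c(H)\subseteq SO(V)$ be the image of the centralizer of its preimage in $Spin(V)$. This group is easy to compute. The centralizer $Z_{O(V)}(H)$ is the product of a connected group and one orthogonal group for each irreducible orthogonal constituent of $V$. For $x\in Z_{O(V)}(H)$, let $V_x$ be the sum of one copy of each constituent at which the component of $x$ has determinant $-1$. Then
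\begin{equation}\label{eq:spin}
x\in c(H)\iff\dim V_x\text{ is even and }\det(h|_{V_x})=1\text{ for all }h\in H.
\end{equation}
Indeed, $x$ lies in the same component of $Z_{O(V)}(H)$ as the map that is $-1$ on $V_x$ and $1$ on $V_x^\perp$. That map lifts to the Clifford volume element of $V_x$. For diagonal groups, \eqref{eq:spin} is the familiar duality of binary codes \cite{Wo}.

\begin{thm}\label{thm:classical}
The cuspidal pairs of the classical groups are the following.
\begin{itemize}
\item In $SL(U)$: the pairs $(S_1\cap SL(U),S_2\cap SL(U))$, with $(S_1,S_2)$ single-orbit.
\item In $Sp(U)$: the pairs $(S_1\cap Sp(U),S_2\cap Sp(U))$, with $(S_1,S_2)$ single-orbit and the form standard and alternating.
\item In $Spin(V)$: take a multi-orbit pair $(S_1,S_2)$ with a standard symmetric form on each summand. Take subgroups $H_j\subseteq S_j\cap SO(V)$ of finite index with
$$c(H_1)\subseteq H_2,\qquad c(H_2)\subseteq H_1,\qquad c(H_1H_2)\subseteq\{\pm1\},$$
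and form their preimages.
\end{itemize}
\end{thm}

\begin{proof}
In $SL(U)$ and $Sp(U)$, a balanced pair is cuspidal exactly when $H_1H_2$ is irreducible. So the first two statements follow from Lemmas \ref{lem:span} and \ref{lem:forms}.

The pairs listed for $Spin(V)$ are cuspidal by definition. Conversely, let $H_1,H_2\subseteq SO(V)$ be the images of a cuspidal pair. Put $K_1=H_1Z_{O(V)}(H_2)$ and $K_2=H_2Z_{O(V)}(K_1)$. These contain $H_1$ and $H_2$ with finite index, they commute up to sign, and each contains the centralizer of the other. By Lemma \ref{lem:span}, $K_j=S_j\cap O(V)$ for a multi-orbit pair. As $Z_{O(V)}(K_1K_2)$ is finite, the irreducible summands are nondegenerate and mutually orthogonal. Lemma \ref{lem:forms} applies to each of them.
\end{proof}

The groups $\Gamma_i^+$ are also given by linear algebra. In $SL(U)$ and $Sp(U)$, they consist of the central twists $\chi$ with $U\otimes\chi\simeq U$. In $Spin(V)$, the isometries realizing a sign twist of $H$ form a coset of $Z_{O(V)}(H)$. One takes a representative of each component lying in $SO(V)$ and computes its commutators in the Clifford algebra.

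\subsection{The groups $G_2$ and $F_4$}

Here the center is trivial, so the cuspidal pairs are the centerless dual pairs.

\begin{thm}\label{thm:F4}
Up to order and conjugacy, the only nontrivial centerless dual pair in $G_2$ is $(\Sym_3,SO_3)$. There are exactly seven in $F_4$:
\begin{gather*}
(PGL_2,G_2),\quad(SO_3,SL_3.2),\quad(\Sym_3,SO_3\times SO_3),\quad(\Alt_4,PGL_3),\\
(\Sym_4,SO_3),\quad(\Alt_4,(\C^\times)^2.\Sym_3),\quad(3^2{:}2,\;2^4{:}3).
\end{gather*}
\end{thm}

\begin{proof}
We use the following reductive centralizers of nilpotent classes \cite{Al}: $\Sym_3$ for $G_2(a_1)$, and $SL_3.2$, $G_2$, $\Sym_4$ for the classes $A_2$, $\tilde A_2$, $F_4(a_3)$ of $F_4$. The first of these, with Theorem \ref{thm:main} and Corollary \ref{cor:G2}, settles $G_2$.

Let $(P,Q)$ be a centerless dual pair in $G=F_4$ that is not basic, and put $H=PQ$. By Theorem \ref{thm:main}, $H$ normalizes $M=(SL_3\times SL_3')/\mu_3$ or $Spin_8$. Primes refer to the short root factor.

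\smallskip
\textit{Case 1: $H\subseteq N_G(M)=M.2$.} We may assume that $P\not\subseteq M$, so that $Q\cap Z(M)=1$. Put $P_0=P\cap M$ and $Q_0=Q\cap M$. The group $P_0Q_0$ is projectively irreducible on both spaces $\C^3$. Otherwise its centralizer in one factor $SL_3$ would be the whole factor or would have a central torus, and (F2) or (F4) would give a nontrivial element centralizing $H$.

Suppose first that the preimages of $P_0$ and $Q_0$ in $SL_3\times SL_3'$ commute. Then on each $\C^3$ one of them acts by scalars. If $Q\subseteq M$ and $Q$ acts nontrivially on a factor, then $P$ acts there through an outer involution. Hence $Q$ is $SO_3$, $SO_3'$, or $SO_3\times SO_3'$. The centralizers of these groups are $SL_3'.2$, $G_2$, and $\Sym_3$, and we get the first three pairs.

If instead $Q\not\subseteq M$, then on each factor one member acts through an outer involution. So $H$ lies in the normalizer $\Sym_3\times SO_3\times SO_3'$ of $SO_3\times SO_3'$. Each member is then a product of these three factors, so one member lies in $M$, a contradiction.

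Suppose now that $x\in P_0$ and $y\in Q_0$ have noncommuting lifts. In each factor $PGL_3$, we may take their images to be $h=\diag(1,\omega,\omega^2)$ and a cyclic permutation matrix $g$, where $\omega$ is a primitive cube root of unity. Let $\sigma$ be the inverse transpose and $D$ the diagonal sign matrices in $SL_3$. Bars will denote images in $\Aut(SL_3)$.

We have $\bar Q_0=J\langle g\rangle$ with $J$ diagonal. Outer automorphisms invert the commutators of lifts, and one of them centralizes $\bar Q_0$, so $h\notin J$. If $J\ne1$, then the centralizer of $\bar Q_0$ in $PGL_3$ is $\langle h\rangle$, so $\bar P_0=\langle h\rangle$. Conversely, if $\bar P_0=\langle h\rangle$, then $\bar P=\langle h,\sigma\rangle$, whose centralizer in $PGL_3$ is $D\langle g\rangle$. In that case $J=D$ and $D\subseteq Q$. The same holds in the second factor. Since $Q_0$ commutes with $x$, we conclude that
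$$Q_0=D_Q\rtimes\langle y\rangle,\qquad D_Q\in\{1,\ D,\ D',\ D\times D'\}.$$
Note that $D'$ centralizes the long root groups, so it is the center of a $Spin_8$.

If $Q\not\subseteq M$, the same description applies to $P_0$, and for each factor exactly one member contains a sign group. Both members are then finite, and one of them is $\Sym_3$ or $Z(Spin_8).\Sym_3$. But an automorphism of order $3$ of $\mf f_4$ or $\mf{so}_8$ has a nonabelian fixed algebra, so these groups have infinite centralizers by (F2). Hence $Q=Q_0$, and $D_Q\ne1$.

The connected centralizer of $D$ is $T_2SL_3'$, so $Z_G(D)\subseteq M.2$. The centralizer of $D\langle y\rangle$ is thus $T'\langle x,\sigma\rangle$, where $T'$ is the maximal torus of $SL_3'$ containing $g$. The centralizer of $(D\times D')\langle y\rangle$ is $\langle Z(M),x,\sigma\rangle$. Both centralizers contain $Z(M)$, so their own centralizers can be computed in $M$, and they are the groups we began with. These are the last two pairs. For $Q=D'\langle y\rangle$, the group $P=Spin_8^y$ is $G_2$ or $PGL_3$. It is not $G_2$, whose centralizer is $PGL_2$, so we get the fourth pair.

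\smallskip
\textit{Case 2: $H\subseteq Spin_8.\Sym_3$, and $H$ normalizes no conjugate of $M$.} An element of order $3$ has as centralizer a conjugate of $M$ or a Levi subgroup with one-dimensional center. So no subgroup of order $2$ or $3$ is stable. In particular, $H$ acts irreducibly on $Z=Z(Spin_8)$ and contains a triality.

Apply Theorem \ref{thm:main} to the closure of the image of $(P,Q)$ in $\Aut(\mf{so}_8)$. The closure is not trivial, since neither member lies in $Z$. An inner subgroup of odd order lifts uniquely to $Spin_8$, so it cannot occur in (a) or (c). Three possibilities remain.

\textit{An outer subgroup of order $3$ is stable.} Its preimage is a group $A\simeq\Alt_4$, and $Y=Z_G(A)$ is $G_2$ or $PGL_3$. If $Y=G_2$, then $H\subseteq PGL_2\times G_2$, and the result for $G_2$ shows that the pair is basic.

If $Y=PGL_3$, its subgroup $SO_3$ has class $F_4(a_3)$ and centralizer $\Sym_4\supset A$. This $\Sym_4$ does not centralize $Y$, because $Y$ is irreducible on $\C^8$. So $(A,Y)$ and $(\Sym_4,SO_3)$ are dual pairs, the fourth and fifth in the list. Now apply Theorem \ref{thm:main} in $N_G(A)/A=\Aut(Y)$. Either one member lies in $A$, and so equals $A$, or an outer involution is centralized. In the latter case $H\subseteq\Sym_4\times SO_3$ up to conjugacy, and the pair is $(\Sym_4,SO_3)$.

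\textit{An involution is centralized.} It commutes with a triality, so its fixed algebra is $\mf{sl}_2^4$. Let $M'$ be the corresponding subgroup of $G$, so that $N_G(M')/M'=\Sym_4$. The image of $H$ has order divisible by $3$ and fixes no factor, so it is $\Alt_4$ or $\Sym_4$. Hence one member, say $Q$, lies in $M'$, and $P$ is transitive on the factors.

Then $Q$ embeds in each factor $PGL_2$. Its image is a member of a dual pair there, by Lemma \ref{lem:span}. As $Q$ is nontrivial with trivial center, it is a diagonal $PGL_2$, and $P$ is finite. But $\g$ contains the module $\C^2\otimes\C^2$ for two of the factors, in which $Q$ fixes a nonzero vector. This is a contradiction.

\textit{A maximal torus $T$ is stable.} Let $\Gamma_P,\Gamma_Q\subseteq W(F_4)$ be the images, and say that $w\in\Gamma_P$ has order $3$. Such an element is either a rotation of a subsystem $A_2$ or $\tilde A_2$, with centralizer $6\times\Sym_3$, or elliptic, with centralizer $\langle w\rangle\times SL_2(3)$ \cite{Ca}.

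Suppose that neither image has an elliptic element of order $3$. Then the Sylow $3$-subgroup of $\Gamma_Q$ is normal and has order at most $3$. It is trivial, since otherwise it determines a stable $SL_3$. So $\Gamma_Q$ is an elementary abelian $2$-group. By (F4) and Lemma \ref{lem:primes}, $Q$ has a normal subgroup of order $2$ or $3$, a contradiction.

We may thus take $w$ elliptic. Every nontrivial subgroup of $Z_W(w)$ has nontrivial center, so $Q\cap T\ne1$. Hence $Q\cap T=T^w=3^2$, and $\Gamma_Q$ acts irreducibly on it. So $\Gamma_Q$ contains an element $i$ of order $4$, and $P\cap T\subseteq T^i=Z$. No root lies in $1-w$ times the root lattice, so (F3) shows that $\Gamma_P$ is a $3$-group. It centralizes $w$ and $i$, so it equals $\langle w\rangle$. Thus $P=Z.3$ has infinite centralizer, while $Q$ is finite. This contradiction completes the proof.
\end{proof}

\section{Conclusion: The ``ingredients'' of a dual pair}

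\subsection{Arbitrary reductive groups}

By Theorems \ref{thm:main} and \ref{thm:recursion}, a dual pair in a reductive group $N$ is assembled from
\begin{itemize}
\item a dual pair in $\Aut(\mf m_i)$ for each simple ideal, which is either basic or assembled in the same way inside one of the subgroups (a)--(e), and
\item a commuting pair $(F_1,F_2)$ in a finite extension of a torus.
\end{itemize}
The dual pairs are exactly the maximal pairs obtained in this way.

\subsection{Connected reductive groups}

By Theorems \ref{thm:abelian-gluing} and \ref{thm:cuspidal}, a dual pair in a connected reductive group is assembled from
\begin{itemize}
\item a sequence of Borel--de Siebenthal steps,
\item a cuspidal pair in each simple factor at which the sequence stops, and
\item finite abelian groups $\Gamma$ and $\Delta$ at each step.
\end{itemize}
The conditions on these data are necessary and sufficient, although different data can give conjugate pairs. Outside type $E$, the cuspidal pairs are those of Theorems \ref{thm:classical} and \ref{thm:F4}. In type $E$, their images have finite index in the dual pairs of Theorem \ref{thm:recursion}(ii). They therefore form a finite list, which we have not tabulated.

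\section*{Index of Notation}

\noindent
\begin{tabular}{ll}
$M^S$, $\pi_0$ & fixed points and component group; Section 2\\
$I(V)$, $PI(V)$ & the isometry group of $V$ and its quotient by $\pm1$; Section 2\\
$F$, $F_1$, $F_2$, $X$, $Y$ & the groups defining a glued pair; Subsection \ref{subsec:gluing}\\
$\Gamma_i$, $\Delta_i$, $\Gamma_i^+$, $\Delta_i^+$ & the finite abelian groups of a balanced pair; Section \ref{sec:cuspidal}\\
$S_1$, $S_2$ & a single-orbit or multi-orbit pair; Subsection \ref{subsec:classical}\\
$c(H)$ & the image in $SO(V)$ of a centralizer in $Spin(V)$; Eq.~\eqref{eq:spin}
\end{tabular}

\end{document}
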